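\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Cutoff for the systematic scan]{Cutoff for the systematic scan of the Ising model in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the systematic scan Gibbs sampler for the Ising model on a $d$-dimensional torus with $n$ sites. We prove that it has a total variation cutoff for every order of the sites, whenever the temperature is above critical or the external field is nonzero. The mixing time is of order $\log n$ sweeps and the window is $O(\log\log n)$. The cutoff occurs when the squared differences between the magnetizations from the two extreme starting states sum to one. The scan is not reversible, and one sweep can carry information across the whole torus. The proof rests on a criterion, based on the Hellinger distance, that requires neither reversibility nor a finite speed of propagation. As an illustration, we compute the cutoff times of two scans of the cycle.
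\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n$ vertices. Given couplings $J_{xy}>0$ and fields $h_x\in\mathbb{R}$, the Ising model on $G$ is the probability
\begin{equation}\label{eq-ising}
 \pi(\sigma)\propto\exp\Big\{\sum_{xy\in E}J_{xy}\sigma_x\sigma_y+\sum_{x\in V}h_x\sigma_x\Big\},\quad \sigma\in\{\pm1\}^V.
\end{equation}
Fix a total order $\prec$ on $V$. A \emph{sweep} visits the sites in this order and resamples each spin from its conditional law under $\pi$, given the current values of the others. The \emph{systematic scan} is the Markov chain whose steps are sweeps. It preserves $\pi$. Let $P^t_\xi$ be its law after $t$ sweeps from the state $\xi$, and set
\[
 \dtv(t)=\max_\xi\|P^t_\xi-\pi\|,\quad T(\epsilon)=\min\{t\ge0\,|\,\dtv(t)\le\epsilon\},
\]
where $\|\cdot\|$ is the total variation distance. A sequence of chains has a \emph{cutoff} if $T(\epsilon)/T(1-\epsilon)\to1$ for all $\epsilon\in(0,1)$. Writing $\pm$ for the two constant states, we also define
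\begin{equation}\label{eq-tstar}
 m_t(x)=P^t_+(\sigma_x=1)-P^t_-(\sigma_x=1),\quad t_*=\min\Big\{t\ge0\,\Big|\,\sum_{x\in V}m_t(x)^2\le1\Big\}.
\end{equation}
Here are three orders to keep in mind on a lattice.

{\it Example 1:} In the even--odd order, all even sites precede all odd sites. Information then travels a distance at most $2$ in one sweep.

{\it Example 2:} In the lexicographic order, the last spin of a sweep depends on all earlier updates of that sweep.

{\it Example 3:} An order that follows a spiral or a space-filling curve has the same feature and, in addition, no translation symmetry.

When the updated site is chosen at random, one obtains the Glauber dynamics, for which the cutoff is well understood. Lubetzky and Sly proved it on tori under strong spatial mixing \cite{LS13}, and then for general spin systems and boundary conditions \cite{LS14}. By information percolation they obtained a bounded window at all temperatures above critical \cite{LS16}, and at high temperature on general graphs they located the cutoff by a formula like (\ref{eq-tstar}) \cite{LS17}. A recent general criterion for continuous time chains is given in \cite{PS26}.

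The systematic scan is widely used in simulations, but much less is known about it. Its comparison with random updates goes back at least to \cite{DR00} and is among the open problems of \cite[Chapter 26]{LP17}. For monotone systems on $\ZZ^d$ with strong spatial mixing, Blanca, Caputo, Sinclair and Vigoda \cite{BCSV19} showed that every order mixes in $O(\log n(\log\log n)^2)$ sweeps. Blanca and Zhang \cite{BZ23} obtained $O(\log n)$ sweeps for monotone systems of bounded degree under spectral independence. These bounds give the mixing time only up to a constant factor at best. A cutoff is known for a mean-field variant of the scan \cite{J24}, but to our knowledge the cutoff problem on lattices has remained open. There are two obstacles. The scan is not reversible, so the spectral and logarithmic Sobolev arguments of \cite{LS13,LS14} do not apply to it. Moreover, as Examples 2 and 3 show, information need not travel at a bounded speed, whereas \cite{LS13,LS14,LS16} use such a bound to separate distant regions.

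In place of the $L^2$ distance we use the Hellinger distance
\[
 H(\mu,\nu)=\Big(\frac12\sum_\sigma\big(\sqrt{\mu(\sigma)}-\sqrt{\nu(\sigma)}\big)^2\Big)^{1/2}.
\]
It is a metric, it does not increase on passing to marginals, and it satisfies
\begin{gather}
 H(\mu,\nu)^2\le\|\mu-\nu\|\le\sqrt2\,H(\mu,\nu),\label{eq-comp}\\
 1-H\Big(\bigotimes_i\mu_i,\bigotimes_i\nu_i\Big)^2=\prod_i\big(1-H(\mu_i,\nu_i)^2\big).\label{eq-tensor}
\end{gather}
The use of (\ref{eq-comp}) and (\ref{eq-tensor}) to study cutoffs of product chains is found in \cite{BLY06,L15,CK18,CK19}. Two further ideas are borrowed. The reduction to a sparse random set of sites is the update support of \cite{LS13}, and the recursion in Proposition \ref{p-wsm} is adapted from Martinelli and Olivieri \cite{MO94}. The main new steps are Lemma \ref{l-local}, which replaces the bound on the speed, and Lemma \ref{l-cut}, which replaces the logarithmic Sobolev inequality. Table \ref{tab-plan} shows how the pieces fit together.

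\begin{table}[h]
\caption{Outline of the argument}\label{tab-plan}
\begin{center}
\begin{tabular}{l}
{\bf Weak spatial mixing}\\
\qquad$\Downarrow$ \quad(Proposition \ref{p-wsm})\\
{\bf Most spins are determined by nearby updates}\\
\qquad$\Downarrow$ \quad(Lemma \ref{l-local})\\
{\bf After $O(\log\log n)$ sweeps, distant regions evolve independently}\\
\qquad$\Downarrow$ \quad(Proposition \ref{p-hell})\\
{\bf Mixing is decided by a sum of local Hellinger distances}\\
\qquad$\Downarrow$ \quad(Lemmas \ref{l-decay} and \ref{l-cut})\\
{\bf Cutoff at $t_*$}
\end{tabular}
\end{center}
\end{table}

Our goal is to solve the cutoff problem for all orders simultaneously. The first main theorem (Theorem \ref{t-general}) bounds the window of a general scan, and the second (Theorem \ref{t-ising}) locates the cutoff for Ising models. On lattices they yield the following, where $\beta_c$ is the critical inverse temperature of $\ZZ^d$.

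\begin{thm}\label{t-lattice}
Fix $d\ge1$ and $\beta>0$, and let $J_{xy}=\beta$. Consider either of the following settings, with $n=L^d\to\infty$.
\begin{itemize}
\item[(1)] $G$ is the torus $\ZZ_L^d$ and $h_x=h$ is a fixed constant, where $\beta<\beta_c$ or $h\ne0$.
\item[(2)] $\beta<\beta_c$, the fields are uniformly bounded, and $G$ is the torus $\ZZ_L^d$ or the box $\{1,\dots,L\}^d$ with any boundary condition.
\end{itemize}
Then the systematic scan has a cutoff for every choice of orders. More precisely, for each $\epsilon\in(0,1/2)$ and uniformly in the order, $t_*\asymp\log n$,
\[
 T(\epsilon)-T(1-\epsilon)=O(\log\log n),\quad T(\epsilon)=t_*+O\big(\sqrt{\log n}\,(\log\log n)^{d+1}\big).
\]
\end{thm}

\begin{prop}\label{p-cycle}
Consider the cycle $\ZZ_n$ with zero field, and let $\vartheta=\tanh2\beta$. The order $1\prec2\prec\dots\prec n$ and, for even $n$, the even--odd order have cutoffs at
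\[
 \frac{\log n}{2\log((2-\vartheta)/\vartheta)}\quad\text{and}\quad\frac{\log n}{4\log(1/\vartheta)}
\]
sweeps, respectively.
\end{prop}

So the cutoff time does depend on the order. Random updates on the cycle have a cutoff at $n\log n/(2(1-\vartheta))$ updates \cite{LS13}. Since $2\log(1/\vartheta)>\log((2-\vartheta)/\vartheta)>2(1-\vartheta)$, both scans need fewer than half as many.

Section \ref{s-main} states the main theorems, derives Theorem \ref{t-lattice} and treats some examples. Section \ref{s-proofs} proves the main theorems. Three elementary lemmas are deferred to the appendix.

We close with some notation. $B(x,r)$ and $B(\Lambda,r)$ are the sets of sites within graph distance $r$ of $x$ and of $\Lambda\subset V$, and $\partial\Lambda=B(\Lambda,1)\setminus\Lambda$. We say that $G$ has \emph{$(A,d)$-growth}, where $A,d\ge1$, if $|B(x,r)|\le Ar^d$ for all $x\in V$ and $r\ge1$. The marginal of $\mu$ on $\Lambda$ is $\mu|_\Lambda$. Time intervals consist of integers. We write $\|f\|_2^2=\sum_{x\in V}f(x)^2$ and $\epsilon_n=1/\log n$, and $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from $0$ and $\infty$.

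\section{Main results and applications}\label{s-main}

\subsection{Setting and main theorems}

Let $S$ be a finite set and let $\omega=(\omega_{x,t})_{x\in V,\,t\in\ZZ}$ be independent and uniform on $[0,1]$. We call $\omega$ the \emph{noise}. A \emph{scan} is given by an order $\prec$ and measurable $S$-valued functions $\varphi_x$, through the rule
\begin{equation}\label{eq-rule}
 \eta_t(x)=\varphi_x\big((\eta_t(y))_{y\sim x,\,y\prec x},\ (\eta_{t-1}(y))_{y\sim x,\,y\succ x};\ \omega_{x,t}\big).
\end{equation}
An array $(\eta_t)_{u\le t\le v}$ of elements of $S^V$ is \emph{admissible on} $\Lambda\times(u,v]$ if (\ref{eq-rule}) holds for all $x\in\Lambda$ and $u<t\le v$. Its values outside $\Lambda$ are unconstrained. The Markov chain $(X_t)_{t\ge0}$ is the array that is admissible on all of $V$ and has a given initial state, independent of $\omega$.

\begin{defn}\label{d-lc}
The point $(x,t)$ is \emph{$r$-determined} if all arrays that are admissible on $B(x,r)\times(t-r,t]$ take the same value at $(x,t)$. The scan has \emph{$(K,c)$-local coalescence}, where $K\ge1$ and $c>0$, if
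\[
 \PP\big((x,t)\text{ is not $r$-determined}\big)\le Ke^{-cr},\quad\forall x\in V,\ r\ge1.
\]
\end{defn}

The event that $(x,t)$ is $r$-determined, and the common value on that event, are functions of the noise in $B(x,r)\times(t-r,t]$. If $(x,t)$ is $t$-determined for all $x$, then $X_t$ does not depend on $X_0$. Local coalescence therefore implies that the stationary law $\pi$ is unique and that
\begin{equation}\label{eq-crude}
 \dtv(t)\le nKe^{-ct}.
\end{equation}

\begin{thm}\label{t-general}
Suppose that $G$ has $(A,d)$-growth and that the scan has $(K,c)$-local coalescence. There are $C$ and $n_0$, depending only on $A,d,K,c$, such that
\[
 T(\epsilon_n)-T(1-\epsilon_n)\le C\log\log n\quad\text{whenever }n\ge n_0.
\]
\end{thm}

For the Ising model (\ref{eq-ising}) we take $\varphi_x=1$ if
\[
 \omega_{x,t}\le\tfrac12\Big(1+\tanh\Big(h_x+\sum_{y\sim x}J_{xy}\sigma_y\Big)\Big),
\]
and $\varphi_x=-1$ otherwise, where the $\sigma_y$ are the neighbouring spins in (\ref{eq-rule}). This function is increasing in these spins. Let $\pi^\pm_\Lambda$ be $\pi$ conditioned on $\sigma=\pm1$ outside $\Lambda$.

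\begin{thm}\label{t-ising}
Suppose that $G$ has $(A,d)$-growth. Let $M\ge1$ be such that $M^{-1}\le J_{xy}\le M$, $|h_x|\le M$ and
\begin{equation}\label{eq-wsm}
 \pi^+_{B(x,r)}(\sigma_x=1)-\pi^-_{B(x,r)}(\sigma_x=1)\le Me^{-r/M},\quad\forall x\in V,\ r\ge1.
\end{equation}
There are $C$ and $n_0$, depending only on $A,d,M$, such that the following hold for $n\ge n_0$ and every order.
\begin{itemize}
\item[(1)] $T(\epsilon_n)-T(1-\epsilon_n)\le C\log\log n$.
\item[(2)] $C^{-1}\log n\le t_*\le C\log n$.
\item[(3)] $T(1-\epsilon_n)\ge t_*-C\log\log n$.
\item[(4)] $T(\epsilon_n)\le t_*+C\sqrt{\log n}\,(\log\log n)^{d+1}$.
\end{itemize}
\end{thm}

\begin{rem}
(1) Condition (\ref{eq-wsm}) is weak spatial mixing. Strong spatial mixing is not assumed, and this is why Theorem \ref{t-lattice}(1) covers all temperatures when $h\ne0$.

(2) The results concern the worst starting state, and we do not prove that the window is bounded. Theorem \ref{t-general} needs no monotonicity, but for non-monotone models we verify its hypothesis only at high temperature (Example \ref{ex-high}).
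\end{rem}

\subsection{Application to lattices}

We quote two facts about the Ising model at equilibrium.

\begin{prop}\label{p-static}
{\rm(1)} {\rm(\cite{ABF87,DT16} for $h=0$, \cite{O20} for $h\ne0$.)} Suppose that $\beta<\beta_c$ or $h\ne0$. For the model on $\{-r,\dots,r\}^d\subset\ZZ^d$ with coupling $\beta$ and field $h$, the means of $\sigma_0$ under the plus and minus boundary conditions differ by at most $Ce^{-cr}$, where $C,c>0$ depend only on $d,\beta,h$.

{\rm(2)} {\rm(\cite[Theorem 1.1]{DSS23}.)} For any model {\rm(\ref{eq-ising})} and $x\in\Lambda\subset V$, the difference $\pi^+_\Lambda(\sigma_x=1)-\pi^-_\Lambda(\sigma_x=1)$ is at most its value when all fields are zero.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t-lattice}]
Tori and boxes have $(3^d,d)$-growth, and a boundary condition acts as a bounded field. By Theorem \ref{t-ising}, it remains to check (\ref{eq-wsm}). By the FKG inequality, $\pi^+_\Lambda(\sigma_x=1)-\pi^-_\Lambda(\sigma_x=1)$ decreases as $\Lambda$ grows.

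On the torus, the left side of (\ref{eq-wsm}) vanishes for $r\ge dL/2$. For $2d\le r<dL/2$, the ball $B(x,r)$ contains the cube of radius $\lfloor r/d\rfloor-1$ around $x$. Given constant spins outside it, this cube carries the same model as in $\ZZ^d$. So Proposition \ref{p-static}(1) gives (\ref{eq-wsm}) in setting (1).

In setting (2), Proposition \ref{p-static}(2) reduces the claim to zero field. The torus has just been treated. For the box, the left side of (\ref{eq-wsm}) is then the mean of $\sigma_x$ under $\pi^+_{B(x,r)}$. By the Griffiths inequalities, it is at most the corresponding mean for the cube of radius $\lfloor r/d\rfloor$ in $\ZZ^d$ with plus boundary condition.
\end{proof}

\subsection{Examples}

\begin{ex}[The cycle]
We prove Proposition \ref{p-cycle}. By symmetry, $m_t(x)$ is the mean of $\sigma_x$ under $P^t_+$. An update at $x$ produces a spin with conditional mean $\frac\vartheta2(\sigma_{x-1}+\sigma_{x+1})$. For the even--odd order this gives $m_t(x)\in\{\vartheta^{2t-1},\vartheta^{2t}\}$ for $t\ge1$.

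For the order $1\prec\dots\prec n$, put $z_{x+(t-1)n}=m_t(x)$. Then $z_k=1$ for $-n<k\le0$, and
\[
 z_k=\tfrac\vartheta2(z_{k-1}+z_{k-n+1}),\quad\forall k\ge1.
\]
Let $\gamma\in(0,1)$ solve $\frac\vartheta2(\gamma^{-1}+\gamma^{1-n})=1$. By induction, $\gamma^{k+n}\le z_k\le\gamma^k$. Since $\gamma^{n-1}\ge\vartheta/2$, we have $\gamma=1-O(1/n)$, and hence $\gamma^n=\vartheta/(2-\vartheta)+O(1/n)$. Thus $m_t(x)\asymp(\vartheta/(2-\vartheta))^t$ for $t=O(\log n)$. In both cases $t_*$ is within $O(1)$ of the stated time, and Theorem \ref{t-lattice} applies.
\end{ex}

\begin{ex}[General spins at high temperature]\label{ex-high}
Let $\Delta$ be the maximal degree. Suppose that, for each $x$, the function $\varphi_x$ ignores the neighbouring spins unless $\omega_{x,t}\le\delta$, where $\delta\Delta<1$. The heat-bath update of the Potts model can be written in this way when $|\beta|$ is small enough. If $(x,t)$ is not $r$-determined, there is a chain of $r$ distinct points starting at $(x,t)$, each an argument in the update (\ref{eq-rule}) of the previous one, at all of which the noise is at most $\delta$. This has probability at most $(\delta\Delta)^r$. So the window bound of Theorem \ref{t-general} holds for every order.
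\end{ex}

\section{Proofs of the main theorems}\label{s-proofs}

\subsection{Localization}\label{ss-local}

Assume $(A,d)$-growth and $(K,c)$-local coalescence. Set
\begin{gather*}
 \ell=\lceil\log n\rceil,\quad b=\lceil(3d+6)c^{-1}\log\ell\rceil,\quad\tau=\lceil c^{-1}\log(Kn^5)\rceil,\\
 p=Ke^{-cb}\le K\ell^{-3d-6},\quad\rho=5b\ell,\quad R=17\rho\ell.
\end{gather*}
From now on $n$ is large in terms of the constants in the hypotheses. In particular $4b\le\tau\le\rho$ and $4R\le\ell^3$. By (\ref{eq-crude}), $\dtv(\tau)\le n^{-4}$.

For $u\le v$, define a random map $\Psi_{u,v}:S^V\to S^V$ as follows. To obtain $\Psi_{u,v}(\xi)(x)$, start from $\xi$ at time $u$ and perform the sweeps $u+1,\dots,v$, updating only the sites of $B(x,\rho)$. Then read the spin at $x$. This value depends only on the restriction of $\xi$ to $B(x,\rho+1)$ and on the noise in $B(x,\rho)\times(u,v]$. Consequently, for fixed $\xi$,
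\begin{equation}\label{eq-indep}
 \text{restrictions of $\Psi_{u,v}(\xi)$ to sets at mutual distances $>2\rho$ are independent.}
\end{equation}
Started from an arbitrary state, the chain need not agree with $\Psi$. The next lemma shows that it does after $b$ sweeps.

\begin{lem}\label{l-local}
There is an event $\cG$, depending only on the noise, with $\PP(\cG)\ge1-n^{-9}$, on which $X_v=\Psi_{u,v}(X_u)$ for all initial states and all $b\le u\le v\le3\tau$.
\end{lem}

\begin{proof}
Call $y$ \emph{bad} if $(y,t)$ is not $b$-determined for some $t\in[b,3\tau]$. This has probability at most $3\tau p$ and depends only on the noise at sites of $B(y,b)$. Let $\cG$ be the event that every connected set of bad sites has diameter at most $3b\ell$. Lemma \ref{l-perc} with $r=a=b$ gives $\PP(\cG)\ge1-n^{-9}$.

Fix $x,u,v$ and work on $\cG$. Let $\eta$ be the array that equals $X$ up to time $u$ and is afterwards updated only in $B(x,\rho)$, so that $\eta_v(x)=\Psi_{u,v}(X_u)(x)$. Both $X$ and $\eta$ are admissible on $B(x,\rho)\times(0,v]$. Hence they agree, at all times in $[b,v]$, at every site of $B(x,\rho-b)$ that is not bad.

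If $x$ is not bad, we are done. Otherwise let $\Lambda$ be the connected component of bad sites containing $x$. The sites of $\partial\Lambda$ are not bad, and $\Lambda\cup\partial\Lambda\subset B(x,3b\ell+1)\subset B(x,\rho-b)$. So $X$ and $\eta$ agree on $\partial\Lambda$ during $[u,v]$, and they agree on $\Lambda$ at time $u$. Lemma \ref{l-shield} gives $X_v(x)=\eta_v(x)$.
\end{proof}

Call a state $\xi$ \emph{regular} if the chain started from $\xi$ satisfies $X_t=\Psi_{0,t}(\xi)$ for all $t\le2\tau$ with probability at least $1-n^{-4}$. Apply Lemma \ref{l-local} with $u=b$, the Markov property at time $b$ and Markov's inequality. This gives, for every initial state,
\begin{equation}\label{eq-regular}
 \PP(X_b\text{ is not regular})\le n^{-5}.
\end{equation}

\subsection{Proof of Theorem \ref{t-general}}

Define
\[
 \cH_t(\xi)=\Big(\sum_{x\in V}H\big(P^t_\xi|_{B(x,R)},\pi|_{B(x,R)}\big)^2\Big)^{1/2},\quad\cH_t=\max_{\xi\text{ regular}}\cH_t(\xi).
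\]

\begin{prop}\label{p-hell}
Let $0\le t\le2\tau$.
\begin{itemize}
\item[(1)] If $\dtv(t)\le1-\epsilon_n$, then $\cH_t\le\ell^{3d/2+1}$.
\item[(2)] If $\cH_t\le\ell^{3d/2+1}$, then $\dtv(t+2b)\le\epsilon_n$.
\end{itemize}
\end{prop}

Theorem \ref{t-general} follows by taking $t=T(1-\epsilon_n)\le\tau$, since $b=O(\log\log n)$.

\begin{proof}[Proof of Proposition \ref{p-hell}]
Let $\mu_\xi$ be the law of $\Psi_{0,t}(\xi)$. For regular $\xi$ we have $\|\mu_\xi-P^t_\xi\|\le n^{-4}$. Let $\nu$ be the law of $\Psi_{0,\tau}(\xi_0)$ for some fixed state $\xi_0$. Suppose that all points $(x,\tau)$ are $\tau$-determined. As $\tau\le\rho$, the state $\Psi_{0,\tau}(\xi_0)$ then equals $X_\tau$ for every initial state, and in particular for a stationary one. Hence $\|\nu-\pi\|\le n^{-4}$.

Fix a regular $\xi$ and put $g(x)=H(\mu_\xi|_{B(x,R)},\nu|_{B(x,R)})$. By (\ref{eq-comp}) and the triangle inequality,
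\begin{equation}\label{eq-g}
 \big|\,\|g\|_2-\cH_t(\xi)\big|\le2n^{-3/2}.
\end{equation}

For (1), we have $\|\mu_\xi-\nu\|\le1-\epsilon_n/2$, so $1-H(\mu_\xi,\nu)^2\ge\epsilon_n/2$. Colour $V$ greedily with at most $A\ell^{3d}$ colours, so that distinct sites of the same colour are at distance more than $2R+2\rho$. Let $W$ be a colour class. By (\ref{eq-indep}), the balls $B(x,R)$, $x\in W$, carry independent configurations under both $\mu_\xi$ and $\nu$. Taking the marginal on their union and using (\ref{eq-tensor}), we get
\[
 \frac{\epsilon_n}2\le\prod_{x\in W}\big(1-g(x)^2\big)\le\exp\Big\{-\sum_{x\in W}g(x)^2\Big\}.
\]
Summing over the colours gives $\|g\|_2^2\le A\ell^{3d}\log(2\ell)$, and (1) follows from (\ref{eq-g}).

For (2), write $\Psi=\Psi_{t+b,t+2b}$ and let $Q(\zeta,\cdot)$ be the law of $\Psi(\zeta)$. Let $U$ be the set of sites $x$ such that $(x,t+2b)$ is not $b$-determined, and let $D=B(U,\rho+1)$. These sets are functions of the noise at times in $(t+b,t+2b]$. Given that noise, $\Psi(\zeta)(x)$ does not depend on $\zeta$ if $x\notin U$, and depends only on the restriction of $\zeta$ to $D$ if $x\in U$. By convexity of the total variation and (\ref{eq-comp}),
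\begin{equation}\label{eq-support}
 \|\mu_\xi Q-\nu Q\|\le\EE\big\|\mu_\xi|_D-\nu|_D\big\|\le\Big(2\,\EE H(\mu_\xi|_D,\nu|_D)^2\Big)^{1/2}.
\end{equation}

Join two sites of $U$ if their distance is at most $5\rho$. Let $U_1,U_2,\dots$ be the resulting components and put $D_i=B(U_i,\rho+1)$. The sets $D_i$ are at mutual distances more than $2\rho$. By Lemma \ref{l-perc} with $r=b$ and $a=5\rho$, with probability at least $1-n^{-9}$ every $U_i$ has diameter at most $15\rho\ell$. In that case $D_i\subset B(x,R)$ for every $x\in U_i$, and (\ref{eq-indep}) and (\ref{eq-tensor}) give
\[
 H(\mu_\xi|_D,\nu|_D)^2\le\sum_iH(\mu_\xi|_{D_i},\nu|_{D_i})^2\le\sum_{x\in U}g(x)^2.
\]
Now $\PP(x\in U)\le p$, and $\|g\|_2\le2\ell^{3d/2+1}$ by (\ref{eq-g}). So the last expectation in (\ref{eq-support}) is at most $n^{-9}+4K\ell^{-4}$. Therefore
\begin{equation}\label{eq-small}
 \|\mu_\xi Q-\nu Q\|=O(\ell^{-2})\quad\text{for all regular }\xi.
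\end{equation}

Finally, let $\eta$ be any initial state. On $\cG$ we have $X_{t+2b}=\Psi(\Psi_{b,t+b}(X_b))$, and $X_b$, $\Psi_{b,t+b}$ and $\Psi$ are independent. So $P^{t+2b}_\eta$ is within $n^{-9}$ of $\sum_\xi P^b_\eta(\xi)\,\mu_\xi Q$. Lemma \ref{l-local} applied to the stationary chain gives $\|\pi-\pi Q\|\le n^{-9}$, and thus $\|\pi-\nu Q\|\le2n^{-4}$. Together with (\ref{eq-regular}) and (\ref{eq-small}), this shows that $\|P^{t+2b}_\eta-\pi\|=O(\ell^{-2})\le\epsilon_n$.
\end{proof}

\subsection{Proof of Theorem \ref{t-ising}}

We now work under the hypotheses of Theorem \ref{t-ising}. The degrees are at most $A-1$, so the local fields are bounded by $AM$. Each update therefore produces either spin with conditional probability at least $q=\frac12(1-\tanh(AM))$.

\begin{prop}\label{p-wsm}
The scan has $(K,c)$-local coalescence, with $K$ and $c$ depending only on $A,d,M$ and not on the order.
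\end{prop}

\begin{proof}
The \emph{upper chain} of $\Lambda$ started at time $u$ is the array that equals $1$ everywhere at time $u$, stays equal to $1$ outside $\Lambda$, and is admissible on $\Lambda$. The \emph{lower chain} is defined likewise with $-1$. By Lemma \ref{l-shield}, every array that is admissible on $\Lambda$ after time $u$ lies between them.

Let $\psi(r,t)$ be the maximum over $x$ of the probability that the upper and lower chains of $B(x,r)$ differ at $x$ after $t$ sweeps. By the preceding comparison, $\psi$ is non-increasing in both arguments, and a point fails to be $r$-determined with probability at most $\psi(r,r)$.

A sweep in which the noise is at most $q$ throughout $B(x,r)$ sets all spins there to $1$, whatever the previous state. So the upper and lower chains converge to $\pi^\pm_{B(x,r)}$ at a rate that does not depend on the order, and (\ref{eq-wsm}) gives
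\begin{equation}\label{eq-base}
 \psi(r,t)\le Me^{-r/M}+2\big(1-q^{Ar^d}\big)^t.
\end{equation}
We claim that, for all $r,s,t\ge1$,
\begin{equation}\label{eq-rec}
 \psi(r+s,2t)\le As^d\psi(r,t)^2+Me^{-s/M}.
\end{equation}
Fix $x$ and put $B=B(x,s)$. Let $X^\pm$ be the upper and lower chains of $B(x,r+s)$ started at time $0$. Let $Y$ be a stationary chain on $V$ driven by the same noise, so that $X^-\le Y\le X^+$. Let $F$ be the event that $X^+_t=X^-_t$ on $B$. Then $\PP(F^c)\le As^d\psi(r,t)$.

If $X^+_{2t}(x)\ne X^-_{2t}(x)$, then the upper and lower chains of $B(x,r)$ started at time $t$ differ at $(x,2t)$. The latter event is independent of $F$. So the contribution of $F^c$ is at most $As^d\psi(r,t)^2$.

Next, $\pi$ lies between $\pi_B^-$ and $\pi_B^+$ in the stochastic order. Using extra randomness, choose $Z^-_t\le Y_t\le Z^+_t$ with $Z^\pm_t$ of law $\pi^\pm_B$, independently of the noise after time $t$. Continue $Z^\pm$ by updating only the sites of $B$. These chains are stationary and ordered, so they differ at $(x,2t)$ with probability at most $Me^{-s/M}$, by (\ref{eq-wsm}). On $F$ we have $X^\pm_t=Y_t$ on $B$, and Lemma \ref{l-shield} gives $Z^-_{2t}\le X^-_{2t}\le X^+_{2t}\le Z^+_{2t}$. This proves (\ref{eq-rec}). Lemma \ref{l-iter} completes the proof.
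\end{proof}

Part (1) of Theorem \ref{t-ising} now follows from Theorem \ref{t-general}, and we may use the notation of Subsection \ref{ss-local}. From now on, $X^\pm$ denote the chains on $V$ started from $\pm$ and driven by the same noise. Every other chain lies between them, and
\[
 m_t(x)=\PP\big(X^+_t(x)\ne X^-_t(x)\big).
\]
In particular, $m_t(x)$ is non-increasing in $t$.

\begin{lem}\label{l-decay}
Let $\theta=M^{-1}\cosh^{-2}(AM)$. Then $\theta^{2t}\le m_t(x)\le Ke^{-ct}$ for all $x$ and $t$. Moreover,
\begin{equation}\label{eq-decay}
 \|m_{t+u}\|_2\le\ell^{2d}e^{-cu}\|m_t\|_2+n^{-8},\quad\forall\, b\le t<t+u\le3\tau.
\end{equation}
\end{lem}

\begin{proof}
The upper bound on $m_t(x)$ is immediate from local coalescence. Suppose that $X^+$ and $X^-$ differ at a neighbour of a site when that site is updated. The two local fields then differ by at least $2/M$, so the new spins differ with conditional probability at least $\theta$. The two endpoints of an edge are updated alternately. Hence they both carry a disagreement after $t$ sweeps with probability at least $\theta^{2t}$.

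On $\cG$, a disagreement at $(x,t+u)$ requires a disagreement in $B(x,\rho+1)$ at time $t$, by Lemma \ref{l-local}. It also requires that $(x,t+u)$ is not $u$-determined, an event independent of $X^\pm_t$. Thus
\[
 m_{t+u}(x)\le Ke^{-cu}\sum_{y\in B(x,\rho+1)}m_t(y)+n^{-9}.
\]
Summation over balls of radius $\rho+1$ has norm at most $A(\rho+1)^d$ with respect to $\|\cdot\|_2$, and $KA(\rho+1)^d\le\ell^{2d}$. This gives (\ref{eq-decay}).
\end{proof}

The coupling bounds the local total variation distances by sums of values of $m_t$. Through (\ref{eq-comp}), this only bounds the local Hellinger distances by square roots of such sums. The next lemma removes the square root. The idea is that, with very high probability, there is a recent time at which all dependence on the past passes through a small set of sites. Set
\[
 k=\lceil\sqrt\ell\,\rceil,\quad I=\lceil9A(2b)^d\sqrt\ell\,\rceil,\quad w=2bI\asymp\sqrt{\log n}\,(\log\log n)^{d+1}.
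\]

\begin{lem}\label{l-cut}
There is $C_1\ge1$, depending only on $A,d,M$, such that
\[
 \cH_{t+w}(\xi)\le e^{C_1w}\|m_t\|_2+1
\]
for all states $\xi$ and all $t\ge b$ with $t+w\le2\tau$.
\end{lem}

\begin{proof}
Fix $x$ and put $B=B(x,R)$, $B'=B(x,R+\rho+1)$ and $B''=B(x,\ell^3)$. Let $u_j=t+w-2bj$ and $v_j=u_j-b$. Then $u_{j+1}=v_j-b$ and $u_I=t$.

\emph{Step 1: finding a small set.} For $0\le j<I$, call a site $y$ \emph{$j$-open} if $(y,u)$ is not $b$-determined for some $u\in[v_j,u_j]$. This has probability at most $(b+1)p$ and depends only on the noise in $B(y,b)\times(u_{j+1},u_j]$. Let $U_j$ be the set of $y\in B'$ such that $(y,u_j)$ is not $b$-determined. It depends only on the noise after time $v_j$. Let $\Lambda_j$ be the union of the connected components of $j$-open sites that meet $U_j$. We say that $j$ \emph{succeeds} if $|\Lambda_j|\le k$.

If $j$ fails, there are at least $k$ sites that are $j$-open and lie within distance $k$ of $B'$, hence in $B''$. Among them we can choose $k'=\lceil k/(A(2b)^d)\rceil$ at mutual distances more than $2b$. Therefore
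\[
 \PP(j\text{ fails})\le\big(A\ell^{3d}(b+1)p\big)^{k'}\le e^{-k'}.
\]
Different values of $j$ use the noise in disjoint time intervals. So all of them fail with probability at most $e^{-Ik'}\le n^{-9}$.

If $j$ is the smallest successful index, let $\hat X$ be the restriction of $\Psi_{u_j,t+w}(X_{u_j})$ to $B$. If there is none, let $\hat X=\dagger$, an extra symbol. By Lemma \ref{l-local}, for every initial law,
\begin{equation}\label{eq-hat}
 \PP\big(\hat X\ne X_{t+w}|_B\big)\le2n^{-9}.
\end{equation}

\emph{Step 2: what $\hat X$ depends on.} Fix $j$ and a possible value $\Lambda$ of $\Lambda_j$ with $|\Lambda|\le k$. Let $E_{j,\Lambda}$ be the event that $j$ is the smallest successful index and $\Lambda_j=\Lambda$. Let $\omega'$ consist of all the noise after time $v_j$, together with the noise in $B(\Lambda,b+1)\times(u_{j+1},v_j]$.

The failure of the indices below $j$ is decided by the noise after time $u_j$. The event $\{\Lambda_j=\Lambda\}$ is decided by $U_j$ and by which sites of $\Lambda\cup\partial\Lambda$ are $j$-open. So $E_{j,\Lambda}$ is a function of $\omega'$.

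On $E_{j,\Lambda}$, the values of $X_{u_j}$ on $B'\setminus U_j$ are functions of $\omega'$. So are the values of $X$ on $\partial\Lambda\times[v_j,u_j]$, because no site of $\partial\Lambda$ is $j$-open. Since $U_j\subset\Lambda$, Lemma \ref{l-shield} shows that $X_{u_j}|_{B'}$ is a function of $\omega'$ and $X_{v_j}|_\Lambda$. Hence so is $\hat X$.

Let $\Gamma$ be the restriction of the trajectory $X$ to $B(\Lambda,b+2)\times[u_{j+1},v_j]$. Condition on the whole trajectory up to time $v_j$. The noise after $v_j$ keeps its law and is independent of the earlier noise. The variables $\omega_{y,u}$ with $1\le u\le v_j$ are independent, and each is uniform on the set of values for which (\ref{eq-rule}) holds at $(y,u)$. For the variables that belong to $\omega'$, this set depends only on $\Gamma$. As $\Gamma$ also contains $X_{v_j}|_\Lambda$, we conclude that
\begin{equation}\label{eq-suff}
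 \PP\big(E_{j,\Lambda},\ \hat X=\sigma\,\big|\,\Gamma=\gamma\big)\ \text{ does not depend on the initial law.}
\end{equation}

\emph{Step 3: comparing two initial laws.} Write $\PP_\xi$ and $\PP_\pi$ for the chain started from $\xi$ and from $\pi$. The pattern $\Gamma$ has at most $N=kA(b+2)^d(b+1)$ entries. Each is the outcome of an update at a site of $B''$ and at a time not before $t$. Hence, for every $\gamma$,
\[
 \PP_\pi(\Gamma=\gamma)\ge q^N,\quad\big|\PP_\xi(\Gamma=\gamma)-\PP_\pi(\Gamma=\gamma)\big|\le N\max_{y\in B''}m_t(y).
\]
The second bound holds because both chains lie between $X^-$ and $X^+$. Let $\delta=Nq^{-N}\max_{y\in B''}m_t(y)$. Using (\ref{eq-suff}) and summing over $j$, $\Lambda$ and $\gamma$, we obtain
\[
 \big|\PP_\xi(\hat X=\sigma)-\PP_\pi(\hat X=\sigma)\big|\le\delta\,\PP_\pi(\hat X=\sigma),\quad\forall\sigma\in\{\pm1\}^B.
\]
The event $\{\hat X=\dagger\}$ has the same probability under both laws. Since $|\sqrt z-1|\le|z-1|$ for $z\ge0$, the two laws of $\hat X$ are at Hellinger distance at most $\delta$. By (\ref{eq-hat}) and (\ref{eq-comp}),
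\[
 H\big(P^{t+w}_\xi|_B,\pi|_B\big)\le Nq^{-N}\max_{y\in B(x,\ell^3)}m_t(y)+3n^{-4}.
\]
Taking the norm $\|\cdot\|_2$ in $x$ gives $\cH_{t+w}(\xi)\le Nq^{-N}(A\ell^{3d})^{1/2}\|m_t\|_2+1$. This proves the lemma, because $N=O(w)$ and $\log\ell=O(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ising}, parts (2)--(4)]
By Lemma \ref{l-decay}, $n\theta^{4t_*}\le1$ and $t_*\le\tau$. This is (2).

For (3), let $t=T(1-\epsilon_n)\le\tau$. For a regular $\xi$, Proposition \ref{p-hell}(1) and (\ref{eq-comp}) give
\[
 \Big(\sum_x\big\|P^t_\xi|_{\{x\}}-\pi|_{\{x\}}\big\|^2\Big)^{1/2}\le\sqrt2\,\ell^{3d/2+1}.
\]
Average this over $\xi=X^+_b$ and over $\xi=X^-_b$, using (\ref{eq-regular}) and Minkowski's inequality. We find that $\|m_{t+b}\|_2\le3\ell^{3d/2+1}$. Since $e^{-2cb}\le\ell^{-6d-12}$, (\ref{eq-decay}) then yields $\|m_{t+3b}\|_2\le1$. So $t_*\le t+3b$.

For (4), let $u=\lceil2C_1w/c\rceil$. By (2) we have $t_*\ge b$, and $t_*+u+w\le2\tau$ because $w=o(\log n)$. By (\ref{eq-decay}),
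\[
 \|m_{t_*+u}\|_2\le\ell^{2d}e^{-2C_1w}+n^{-8}\le e^{-C_1w}.
\]
Lemma \ref{l-cut} gives $\cH_{t_*+u+w}\le2$. By Proposition \ref{p-hell}(2), $T(\epsilon_n)\le t_*+u+w+2b=t_*+O(w)$.
\end{proof}

\appendix

\section{Auxiliary lemmas}

\begin{lem}\label{l-shield}
Let $\eta$ and $\eta'$ be admissible on $\Lambda\times(u,v]$. If $\eta=\eta'$ on $\Lambda\times\{u\}$ and on $\partial\Lambda\times[u,v]$, then $\eta=\eta'$ on $\Lambda\times[u,v]$. For the Ising model, the same holds with $\eta\le\eta'$ in place of $\eta=\eta'$.
\end{lem}

\begin{proof}
Use induction over the updates in $\Lambda\times(u,v]$, in the order in which they are performed. Every spin on the right side of (\ref{eq-rule}) is either covered by the hypothesis or produced by an earlier update.
\end{proof}

\begin{lem}\label{l-perc}
Let $G$ have $(A,d)$-growth and let $1\le r\le a$. Let $U\subset V$ be a random set such that each event $\{x\in U\}$ has probability at most $p'$ and depends only on the noise at sites of $B(x,r)$. Join two sites of $U$ if their distance is at most $a$. If $A(3a)^dp'\le e^{-10}$, then with probability at least $1-n^{-9}$ all components have diameter at most $3a\ell$ in $G$, where $\ell=\lceil\log n\rceil$.
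\end{lem}

\begin{proof}
Suppose that a path in $U$, with steps of length at most $a$, has endpoints at distance more than $3a\ell$. Let $y_1$ be its first point. Given $y_i$, let $y_{i+1}$ be the point that follows the last visit of the path to $B(y_i,2r)$. Consecutive points $y_i$ are at distance at most $3a$, so the construction yields at least $\ell$ points. They are at mutual distances more than $2r$, so the events $\{y_i\in U\}$ are independent for each fixed such sequence. A union bound over $(y_1,\dots,y_\ell)$ bounds the probability by $n(A(3a)^dp')^\ell\le n^{-9}$.
\end{proof}

\begin{lem}\label{l-iter}
Let $\psi(r,t)\in[0,1]$ be non-increasing in both arguments and satisfy (\ref{eq-base}) and (\ref{eq-rec}). Then $\psi(r,r)\le Ke^{-cr}$ for all $r\ge1$, where $K$ and $c$ depend only on $A,d,M$.
\end{lem}

\begin{proof}
For $\alpha\ge1$, put $a_i=\alpha(2^i+i+2)$ and $s_i=\lceil M(2a_i+\log M)\rceil$. Then $Me^{-s_i/M}\le e^{-2a_i}$, and $s_i\le C_2\alpha2^i$ for some $C_2=C_2(M)$. Fix $\alpha$ so large that
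\[
 1+A(C_2\alpha2^i)^d\le e^{\alpha(i+1)}=e^{2a_i-a_{i+1}},\quad\forall i\ge0.
\]
By (\ref{eq-base}), we can choose $r_0$ and then $t_0$, depending only on $A,d,M$, with $\psi(r_0,t_0)\le e^{-a_0}$. Let $r_{i+1}=r_i+s_i$. By (\ref{eq-rec}) and induction, $\psi(r_i,2^it_0)\le e^{-a_i}\le e^{-2^i}$ for all $i$. Both $r_i$ and $2^it_0$ are at most $\kappa2^i$, where $\kappa=t_0+r_0+C_2\alpha$. By monotonicity, $\psi(r,r)\le e^{1-r/(2\kappa)}$ for all $r\ge1$.
\end{proof}

\end{document}
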